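\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chr}{char}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

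\title[Betti sequences of graded AG algebras]{Betti sequences of graded Artinian Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every codimension $c$ and over every field, we determine which sequences are the total Betti numbers of a graded Artinian Gorenstein algebra, provided the ranks of the interior differentials exceed a constant depending only on $c$. The only restrictions are symmetry and a parity condition on the middle rank, which applies when $c\equiv 3 \pmod 4$, or when $c$ is odd and the characteristic is two. In the same range there is no restriction at all for Artinian algebras of type at least two, or for non-cyclic modules of finite length. For modules this was known up to a scalar multiple, by work of Berkesch, Erman, Kummini and Sam; we also answer a question of theirs on lower bounds for Betti numbers.
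\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of a graded Artinian Gorenstein (AG) algebra form a symmetric sequence. In codimension three, the structure theorem of Buchsbaum and Eisenbud \cite{BE} shows that the sequences which occur are $(1,m,m,1)$ with $m\ge3$ odd. In higher codimension, our knowledge comes mostly from particular constructions. For instance, Altafi, Di Gennaro, Galetto, Grate, Mir\'o-Roig, Nagel, Seceleanu and Watanabe \cite{A+} compute the Betti numbers of connected sums over the ground field, and relate connected sums to doublings. This paper is about the totality of sequences that occur.

Let $R=K[x_1,\ldots,x_c]$ be a standard graded polynomial ring over a field, with homogeneous maximal ideal $\fm$, and let $M$ be a graded $R$-module of finite length. Write $r_i$ for the rank of the $i$-th differential in the minimal free resolution of $M$. The Betti sequence of $M$ is then
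\[
(\beta_0,\ldots,\beta_c)=(r_1,\ r_1+r_2,\ \ldots,\ r_{c-1}+r_c,\ r_c),
\]
so it carries the same information as the \emph{rank vector} $\br(M)=(r_1,\ldots,r_c)$. The AG algebras are, up to shift, the modules with $r_1=r_c=1$.

\begin{question}\label{Q1}
Which vectors are rank vectors of graded AG algebras of codimension $c$?
\end{question}

There is a parallel problem without the Gorenstein hypothesis; see \cite{BG} for a survey.

\begin{question}\label{Q2}
Which vectors are rank vectors of graded Artinian algebras of a given type, or of graded modules of finite length?
\end{question}

Bruns \cite{Br} showed that the tail of any free resolution occurs in the resolution of a three-generated ideal, but his construction does not preserve the Cohen--Macaulay property. The closest earlier result is due to Berkesch, Erman, Kummini and Sam \cite[Theorem 1.1]{BEKS}: every vector of positive integers has a \emph{multiple} which is the rank vector of a module of finite length. Their argument gives no control over the multiple, so it does not reach cyclic modules. We answer both questions exactly, as soon as the interior ranks exceed a constant.

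\begin{theorem}\label{thm:main}
For every $c\ge3$ there is an integer $N=N(c)$ with the following property. Let $K$ be any field, and let $\br=(r_1,\ldots,r_c)$ be a vector of positive integers with $r_2,\ldots,r_{c-1}\ge N$.
\begin{enumerate}[\rm(a)]
\item If $(r_1,r_c)\ne(1,1)$, then $\br$ is the rank vector of a graded $R$-module of finite length. If $r_1=1$, this module can be taken to be an algebra $R/I$ with $I\subseteq\fm^2$.
\item If $r_1=r_c=1$, then $\br$ is the rank vector of a graded AG algebra $R/I$ with $I\subseteq \fm^2$ if and only if the following two conditions hold:
\begin{enumerate}
\item[\rm(G1)] $r_i=r_{c+1-i}$ for all $i$;
\item[\rm(G2)] if $c\equiv3\pmod 4$, or if $c$ is odd and $\chr K=2$, then $r_{(c+1)/2}$ is even.
\end{enumerate}
\end{enumerate}
\end{theorem}

The content of the theorem is existence. Condition (G1) is classical, and (G2) belongs to the theory of self-dual resolutions developed in \cite{BE} and by Kunte \cite{Ku}. No comparison between the sizes of the different ranks is assumed. Thus from codimension five on, the Betti numbers of a Gorenstein ideal are not bounded in terms of its number of generators (Corollary \ref{cor:gor}). Also, the numbers of generators of a module and of its dual impose no growing lower bound on the middle Betti numbers, which answers a question in \cite[\S3]{BEKS} (Corollary \ref{cor:BEKS}).

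Some threshold is necessary. The Buchsbaum--Eisenbud--Horrocks conjecture predicts $r_i\ge\binom{c-1}{i-1}$, and Walker's inequality $\sum\beta_i\ge 2^c$ \cite{W} forces $N(c)$ to grow at least exponentially. Our constant is effective but very large, and we make no claim about vectors having an interior entry below it.

The proof has two main steps. The first produces modules with one arbitrarily large rank, all other ranks being bounded in terms of $c$. From \cite{BEKS} we take the observation that a pure resolution with one short step has nearly all of its size in that step. We use such modules as linkage \cite{PS} uses complete intersections, and obtain an operation which contracts all ranks but one and can be iterated indefinitely. The second step glues a self-dual module to an AG algebra with a binomial dual generator, and thereby removes one generator of the module. As for a connected sum, the Betti numbers of the two pieces add, up to an explicit correction. Here, however, the polynomial ring does not change.

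Section \ref{s:background} collects background and treats the parity condition. Section \ref{s:modules} realizes all vectors with large entries by modules. Section \ref{s:algebras} passes from modules to algebras and proves Theorem \ref{thm:main}.

\section{Background}\label{s:background}

We fix an arbitrary field $K$ and an integer $c\ge3$. Apart from ideals, free modules and their submodules, all modules are graded $R$-modules of finite length. Homomorphisms preserve degrees.

\subsection{Betti numbers and rank vectors}
We abbreviate $\Tor^R_i(M,K)$ to $\Tor_i(M)$, and put
\[
\beta_{i,j}(M)=\dim_K\Tor_i(M)_j,\qquad \beta_i(M)=\sum_j\beta_{i,j}(M),\qquad P_M(t)=\sum_i\beta_i(M)t^i .
\]
An integer $j$ with $\beta_{i,j}(M)\neq0$ is an \emph{$i$-th shift} of $M$. For $i\ge1$ we have $r_i(M)=\beta_i(M)-\beta_{i+1}(M)+\cdots$, which is zero for $i>c$. Equivalently,
\[
P_M(t)=(1+t)\sum_{i=1}^c r_i(M)t^{i-1}.
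\]
The residue field has $r_i(K)=\binom{c-1}{i-1}$, and so does every Artinian complete intersection. We write $\be_1,\ldots,\be_c$ for the standard basis of $\ZZ^c$, and $\|\cdot\|$ for the sum of the absolute values of the entries.

The spaces $\Tor_i(M)$ are the homology of the Koszul complex $C(M)=M\otimes\bigwedge K^c$. Its differential is $\partial=\sum_k x_k\otimes\iota_k$, where $\iota_k$ is the $k$-th contraction. If the lowest and highest degrees of $M\ne0$ are $l$ and $h$, then $C(M)$ lives in degrees $l,\ldots,h+c$, and $h+c$ is a $c$-th shift of $M$.

Let $M^\vee=\Hom_K(M,K)$. Self-duality of the Koszul complex gives
\begin{equation}\label{eq:dual}
\Tor_i(M^\vee)_j\cong\big(\Tor_{c-i}(M)_{c-j}\big)^\vee .
\end{equation}
If $M$ is $\ZZ^c$-graded, the same holds with $j$ replaced by a multidegree $\gamma$ and $c-j$ by $\one-\gamma$, where $\one=(1,\ldots,1)$. Put $M^*=M^\vee(c)$. The $i$-th shifts of $M^*$ are the negatives of the $(c-i)$-th shifts of $M$, and $\br(M^*)$ is the reverse of $\br(M)$.

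\subsection{Pure resolutions}
A nonzero module is \emph{pure} of type $(d_0,\ldots,d_c)$ if $d_i$ is its only $i$-th shift for each $i$. We use the following two results.

\begin{theorem}[{\cite[Theorem 5.1]{ES}, \cite[Theorem 1]{HK}}]\label{thm:pure}
For all integers $d_0<\cdots<d_c$ there is a pure module of finite length and of type $(d_0,\ldots,d_c)$ whose Betti numbers do not depend on $K$. Any pure module of finite length and of this type satisfies
\[
\frac{\beta_j}{\beta_0}=\prod_{l\ne 0,j}\frac{d_l-d_0}{|d_l-d_j|}\qquad(1\le j\le c).
\]
\end{theorem}

For an integer $u\ge1$, let $M^{[u]}$ be obtained from $M$ by extending scalars along the flat map $R\to R$, $x_i\mapsto x_i^u$. It has the same total Betti numbers as $M$, and its shifts are those of $M$ multiplied by $u$.

\subsection{Symmetric modules}
A homogeneous linear functional $F\colon R\to K$ is a Macaulay dual generator of the AG algebra $R/\Ann(F)$, where $\Ann(F)$ is the radical of the bilinear form $(f,f')\mapsto F(ff')$. We need the analogous notion for modules; it is a case of the Gorenstein modules of \cite{Ku}.

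\begin{definition}
A module $M$ is \emph{symmetric of degree $s$} if it is equipped with a non-degenerate symmetric $K$-bilinear form such that $\langle fm,m'\rangle=\langle m,fm'\rangle$ for all $f\in R$, and $\langle M_i,M_j\rangle=0$ unless $i+j=s$.
\end{definition}

In this case $M\cong M^\vee(-s)$, so \eqref{eq:dual} gives
\begin{equation}\label{eq:sym}
\beta_{i,j}(M)=\beta_{c-i,\,s+c-j}(M).
\end{equation}
In particular $\br(M)$ satisfies (G1). The cyclic symmetric modules are the shifts of AG algebras. For any module $M$ and any $s$, the evaluation pairing makes $M\oplus M^\vee(-s)$ symmetric of degree $s$.

The next lemma is essentially known (cf.\ \cite{BE,Ku}). We include a proof because the form that appears in it is needed afterwards.

\begin{lemma}\label{lem:parity}
Let $c=2p+1$ and let $M$ be symmetric. Identify $\bigwedge^cK^c$ with $K$, and define a bilinear form on $C_{p+1}(M)$ by
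\[
\Phi(m\otimes\omega,\,m'\otimes\omega')=\sum_{k=1}^c\langle x_km,m'\rangle\,(\iota_k\omega\wedge\omega').
\]
Then $\Phi$ is $(-1)^p$-symmetric and $r_{p+1}(M)\equiv\rank\Phi\pmod2$. In particular, $\br(M)$ satisfies {\rm(G2)}.
\end{lemma}

\begin{proof}
The natural pairing of $C_p(M)$ with $C_{p+1}(M)$ is perfect, so $\rank\Phi=\rank\partial_{p+1}$. Taking the Euler characteristic of $C(M)$ in homological degrees at most $p$, we get
\[
r_{p+1}(M)\equiv\sum_{i\le p}\beta_i(M)\equiv 2^{c-1}\dim_KM+\rank\partial_{p+1}\equiv\rank\Phi\pmod 2 .
\]
Applying $\iota_k$ to $\omega\wedge\omega'=0$ gives $\iota_k\omega\wedge\omega'=(-1)^p\iota_k\omega'\wedge\omega$, which proves the symmetry. Since $p\ge1$, we have $\iota_k\omega\wedge\omega=0$ for every standard basis vector $\omega$. Thus $\Phi$ has zero diagonal in a suitable basis. If $p$ is odd or $\chr K=2$, then $\Phi$ is alternating and its rank is even.
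\end{proof}

In the remaining case the middle rank can be odd.

\begin{lemma}\label{lem:odd}
Suppose that $c\equiv1\pmod4$ and $\chr K\ne2$. There is a symmetric module $\Theta$ of degree $1$, with $c$ minimal generators and length $2c$, such that $r_{(c+1)/2}(\Theta)$ is odd.
\end{lemma}

\begin{proof}
Let $\Theta_0$ have a basis $v_k$, indexed by $k\in\ZZ/c$, and let $\Theta_1$ have the dual basis $v_k^*$. Put $x_kv_k=v_{k+1}^*$ and $x_kv_{k+1}=v_k^*$, and let all other products of a variable and a basis vector vanish. The pairing between $\Theta_0$ and $\Theta_1$ makes $\Theta$ symmetric of degree $1$.

Write $c=2p+1$. The symmetric form $\Phi$ is supported on $\Theta_0\otimes\bigwedge^{p+1}K^c$, which has a basis indexed by the pairs $(k,S)$ with $S\subseteq\{1,\ldots,c\}$ and $|S|=p+1$. Draw an arrow
\[
(k,S)\longrightarrow(k+1,\,S')\quad\text{if $k\in S$, where } S'=(\{1,\ldots,c\}\setminus S)\cup\{k\}.
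\]
The entry of $\Phi$ at two basis vectors is $\pm1$ if they are joined by an arrow, and is zero otherwise. Each vertex has at most one incoming and at most one outgoing arrow, so the components of this graph are paths and cycles. A path is bipartite, so the corresponding block of $\Phi$ has even rank.

Every cycle contains a vertex $(1,S)$. Starting there, the $k$-th arrow requires $k$ to lie in the current set, and it reverses the membership of every element other than $k$. So the first $c$ arrows exist precisely when $S=\{1,3,\ldots,c\}$. In that case they lead back to $(1,S)$, as $c-1$ is even. Hence there is exactly one cycle, and its length is $c$. Its block has determinant $\pm2\neq0$. Therefore $\rank\Phi$ is odd, and Lemma \ref{lem:parity} applies.
\end{proof}

\section{Betti numbers of modules of finite length}\label{s:modules}

\subsection{One large rank}
Our basic operation moves the rank vector one place to the left, at the cost of adding the rank vector of a second module.

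\begin{lemma}\label{lem:cover}
Let $M$ and $Q$ be nonzero modules. Assume that $\beta_{0,j}(Q)\ge\beta_{0,j}(M)$ for all $j$, and that for $i\ge1$ every $i$-th shift of $Q$ exceeds all shifts of $M$. Then there is a surjection $Q\to M$, and its kernel $M'$ satisfies
\[
r_i(M')=r_{i+1}(M)+r_i(Q)\qquad(1\le i\le c).
\]
For $i\geq0$, every $i$-th shift of $M'$ is an $(i+1)$-st shift of $M$ or an $i$-th shift of $Q$.
\end{lemma}

\begin{proof}
Map the minimal free cover of $Q$ onto $M$. The relations of $Q$ lie in degrees where $M$ vanishes, so this map factors through $Q$. For $i\ge1$, the map $\Tor_i(Q)\to\Tor_i(M)$ is zero for degree reasons. The long exact sequence therefore gives $\beta_i(M')=\beta_{i+1}(M)+\beta_i(Q)$ for $i\ge1$, and alternating sums give the ranks. The assertion about shifts is read from the same sequence.
\end{proof}

We shall assemble $Q$ from a fixed finite list of pure modules.

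\begin{notation}
Put $D=36c^2+1$ and $\lambda=D^{c(c-1)}$. For $1\le k\le c-1$ and each integer $a$ with $-\lambda<a<\lambda D^{(k-1)c}$, let $\Pi_{k,a}$ be the module provided by Theorem \ref{thm:pure} for the type
\[
\big(a,\ \lambda D^{(k-1)c},\ \lambda D^{(k-1)c+1},\ \ldots,\ \lambda D^{kc-1}\big).
\]
Let $E=\sum_{k,a}\beta_0(\Pi_{k,a})$. This number depends only on $c$, and $E\ge\lambda>2^c$.
\end{notation}

\begin{lemma}\label{lem:small}
Each $\Pi=\Pi_{k,a}$ satisfies $r_2(\Pi)+\cdots+r_c(\Pi)\le r_1(\Pi)/(6c)$.
\end{lemma}

\begin{proof}
After division by $\lambda D^{(k-1)c}$, the type becomes $(d_0,1,D,\ldots,D^{c-1})$ with $|d_0|<1$. Let $j\ge2$, and consider the product for $\beta_j/\beta_0$ in Theorem \ref{thm:pure}. Each factor with $l<j$ is at most $2/(D-1)$, and there is at least one such factor. Each factor with $l>j$ is at most $(D+1)/(D-1)\le1+1/c$. Hence
\[
r_j\le\beta_j\le\frac{6}{D-1}\,\beta_0=\frac{r_1}{6c^2}.\qedhere
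\]
\end{proof}

\begin{definition}
Let $u\ge1$ be an integer. A nonzero module $M$ is \emph{$u$-controlled} if
\begin{enumerate}[(a)]
\item all its shifts have absolute value less than $\lambda u$;
\item its $i$-th shifts are divisible by $u$ for $0\le i\le c-2$;
\item $r_1(M)+\cdots+r_{c-1}(M)\le cE$.
\end{enumerate}
\end{definition}

No condition is placed on $r_c(M)$. The next result moves this rank from the last position to the first, and then returns it by duality. The other ranks are absorbed into it along the way. Conditions (a) and (b) bound the number of degrees in which generators have to be covered.

\begin{proposition}\label{prop:sweep}
Let $M$ be $u$-controlled and put $\rho=r_c(M)$. There are modules $M_0=M,M_1,\ldots,M_{c-1}$ such that
\begin{equation}\label{eq:sweep}
r_{c-k}(M_k)\ge\rho\quad\text{and}\quad\|\br(M_k)\|\le\rho+6cE\qquad(0\le k\le c-1).
\end{equation}
Moreover, $M^+=M_{c-1}^*$ is $\lambda u$-controlled, and $\rho<r_c(M^+)\le\rho+6cE$.
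\end{proposition}

\begin{proof}
We construct nonzero modules $M_k$ with the following properties, which hold for $k=0$ by assumption.
\begin{enumerate}[(i)]
\item All shifts of $M_k$ lie strictly between $-\lambda u$ and $\lambda D^{kc}u$.
\item The $i$-th shifts of $M_k$ are divisible by $u$ if $i\le c-2-k$, and by $\lambda u$ if $i>c-k$.
\end{enumerate}
Let $1\le k\le c-1$ and suppose that $M_{k-1}$ is given. By (i) and (ii), its minimal generators lie in degrees $au$, where $a$ is an integer with $-\lambda<a<\lambda D^{(k-1)c}$. Set
\[
Q_k=\bigoplus_a\big(\Pi_{k,a}^{[u]}\big)^{n_a},\qquad n_a=\left\lceil\frac{\beta_{0,au}(M_{k-1})}{\beta_0(\Pi_{k,a})}\right\rceil .
\]
All shifts of $Q_k$ are divisible by $u$ and lie in the range specified in (i). For $i\ge1$, its $i$-th shift is divisible by $\lambda u$ and is at least $\lambda D^{(k-1)c}u$. Thus Lemma \ref{lem:cover} applies to $M_{k-1}$ and $Q_k$. The kernel $M_k$ satisfies (i) and (ii), and
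\begin{equation}\label{eq:recursion}
r_i(M_k)=r_{i+1}(M_{k-1})+r_i(Q_k).
\end{equation}
In particular $r_{c-k}(M_k)>\rho$ for $k\geq1$.

We now estimate the ranks. Put $\varepsilon=1/(6c)$. The definition of $E$ and Lemma \ref{lem:small} give
\begin{equation}\label{eq:Qk}
r_1(Q_k)\le r_1(M_{k-1})+E,\qquad\sum_{i\ge2}r_i(Q_k)\le\varepsilon\,r_1(Q_k).
\end{equation}
Let $T_k=\|\br(M_k)\|-\rho$, so that $T_0\le cE$. For $1\le k\le c-1$ we have $r_{c-k+1}(M_{k-1})\ge\rho$ and $c-k+1\ge2$. Hence $r_1(M_{k-1})\le T_{k-1}$, and so $r_1(Q_k)\le T_{k-1}+E$. By \eqref{eq:recursion} and \eqref{eq:Qk},
\[
T_k=T_{k-1}-r_1(M_{k-1})+\|\br(Q_k)\|\le(1+\varepsilon)(T_{k-1}+E).
\]
It follows by induction that
\[
T_k+E\le(1+\varepsilon)^k\big(cE+(k+1)E\big)\le6cE\qquad(0\le k\le c-1).
\]
This proves \eqref{eq:sweep} and the bounds on $r_c(M^+)=r_1(M_{c-1})$. It also shows that $r_1(Q_k)\le6cE$.

For $i\ge2$, iterating \eqref{eq:recursion} gives $r_i(M_{c-1})=\sum_{k=1}^{c-1}r_{i+c-1-k}(Q_k)$, with no contribution from $M$. Therefore
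\[
\sum_{i\ge2}r_i(M_{c-1})\le\sum_{k=1}^{c-1}\sum_{i\ge2}r_i(Q_k)\le(c-1)\,\varepsilon\cdot6cE\le cE .
\]
This is condition (c) for $M^+$. By (i), the shifts of $M_{c-1}$ have absolute value less than $\lambda^2u$. By (ii), its $i$-th shifts are divisible by $\lambda u$ for $i\ge2$. Dualizing gives conditions (a) and (b) for $M^+$, with $\lambda u$ in place of $u$.
\end{proof}

\begin{corollary}\label{cor:ray}
For every $1\le i\le c$ and every integer $n\ge0$ there is a module $M$ with $\|\br(M)-n\be_i\|\le12cE$.
\end{corollary}

\begin{proof}
The module $K$ is $1$-controlled and has $r_c(K)=1$. Apply Proposition \ref{prop:sweep} repeatedly. The last ranks of $K,K^+,K^{++},\ldots$ increase strictly, in steps of at most $6cE$. So one of these modules has last rank $\rho$ with $|\rho-n|\le6cE$. By \eqref{eq:sweep}, the module $M_{c-i}$ attached to it satisfies $\|\br(M_{c-i})-\rho\be_i\|\le6cE$.
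\end{proof}

\subsection{Arbitrary large ranks}
Direct sums now realize any vector up to a bounded error, and it remains to correct this error.

\begin{theorem}\label{thm:modules}
There is an integer $N_0\ge1$, depending only on $c$, such that every $\br\in\ZZ^c$ with all entries at least $N_0$ is the rank vector of a module.
\end{theorem}

\begin{proof}
Let $\tau(r_1,\ldots,r_c)=(r_2,\ldots,r_c,0)$. Given a nonzero module $M$, apply Lemma \ref{lem:cover} with $Q$ a direct sum of $r_1(M)$ suitably shifted copies of $R/(x_1^q,\ldots,x_c^q)$, where $q\gg0$. The kernel has rank vector $\tau\br(M)+r_1(M)\br(K)$. Starting from $K$ and repeating, we obtain rank vectors $\bv_0,\ldots,\bv_{c-1}$ that do not depend on the field. The vector $\bv_j$ is $\tau^j\br(K)$ plus an integer combination of the $\tau^i\br(K)$ with $i<j$. Since $r_c(K)=1$, the vectors $\tau^j\br(K)$ form a basis of $\ZZ^c$, and hence so do the $\bv_j$.

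Choose a multiple $\bw$ of $\bv_0+\cdots+\bv_{c-1}$ so large that $\bw+\bv$ has nonnegative coordinates in this basis whenever $\bv\in\ZZ^c$ and $\|\bv\|\le12c^2E$. All these vectors $\bw+\bv$ are rank vectors of direct sums. Let $N_0$ be the largest entry of $\bw$.

If all entries of $\br$ are at least $N_0$, then $\br-\bw=\sum n_i\be_i$ with $n_i\ge0$. By Corollary \ref{cor:ray} there are modules $M_1,\ldots,M_c$ such that
\[
\br=\br(M_1)+\cdots+\br(M_c)+(\bw+\bv),\qquad\|\bv\|\le12c^2E .
\]
The right side is the rank vector of a direct sum.
\end{proof}

\section{From modules to algebras}\label{s:algebras}

In this section we lower the number of generators of a module, while changing its rank vector by a fixed amount. The constructions involve a large integer $n$, chosen after the module. We write $O(1)$ for a quantity that is bounded independently of $n$. With $N_0$ as in Theorem \ref{thm:modules}, set
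\[
N=2N_0+(2N_0+3c)2^c .
\]

\subsection{Algebras of type at least two}

\begin{lemma}\label{lem:one side}
If $r_1(M)\ge3$, there is a module $M'$ with
\[
\br(M')=\br(M)+\br(K)-3\be_1
\]
which has a quotient $R/J$ with $J\subseteq\fm^2$.
\end{lemma}

\begin{proof}
Replace $M$ by $M(-n)$ with $n\gg0$. Let $m_1,m_2,m_3$ be part of a minimal homogeneous generating set. Put $q_i=\deg m_i$ for $i\le3$ and $q_i=n$ for $i>3$, and let $J=(x_1^{q_1},\ldots,x_c^{q_c})$. All $q_i$ and all shifts of $M$ are $n+O(1)$. Since $JM=0$, there is a homomorphism $\pi\colon J\to M$ sending $x_i^{q_i}$ to $m_i$ for $i\le3$, and to $0$ for $i>3$. The module $M'=(R\oplus M)/\{(f,-\pi f)\mid f\in J\}$ fits into an exact sequence
\[
0\to M\to M'\to R/J\to0 .
\]
The connecting map $\Tor_1(R/J)=J/\fm J\to M/\fm M$ is induced by $\pi$, so it has rank $3$. The other connecting maps vanish, because the $i$-th shifts of $R/J$ are at least $2n+O(1)$ for $i\ge2$. Hence $P_{M'}=P_M+(1+t)^c-3(1+t)$.
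\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(a)}]
By duality we may assume that $r_c\ge2$; this is automatic if $r_1=1$. Let $M$ be a module with $r_1(M)\ge2$ and $r_c(M)\ge3$. Apply Lemma \ref{lem:one side} to $M^*$, dualize, and apply the lemma again. This adds
\[
\bv=2\br(K)-3\be_1-3\be_c
\]
to the rank vector. The first and last entries of $\bv$ are $-1$, and the others are at most $2^c$. Thus all entries of $\br-N_0\bv$ are at least $N_0$, and Theorem \ref{thm:modules} gives a module with this rank vector. Perform the operation above $N_0$ times. Before each application, the first rank is at least $r_1+1\ge2$ and the last is at least $r_c+1\ge3$, as required. The result has rank vector $\br$, and it has a quotient $R/J$ with $J\subseteq\fm^2$. If $r_1=1$, it is therefore isomorphic to $R/I$ with $I\subseteq\fm^2$.
\end{proof}

\subsection{A motivating example}\label{s:example}
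To preserve symmetry we must extend a module on both sides, by an algebra $B$ and by its dual. The generators of the dual must then be prevented from becoming new generators. The following AG algebra is such an extension of the zero module.

Write $x=x_1$ and $y=x_2$. Let $a,a',b,b',q_3,\ldots,q_c$ be integers, all at least $2$, with
\begin{equation}\label{eq:parameters}
a'<a<2a',\qquad b'<b,\qquad q_3=a-a'+b'.
\end{equation}
Put
\[
u_1=x^a,\qquad u_2=x^{a'}y^{b'},\qquad w_1=y^b,\qquad w_2=x_3^{q_3},
\]
and let $B=R/J$, where $J=(u_1,u_2,w_1,x_3^{q_3},\ldots,x_c^{q_c})$. With $\zeta=\prod_{k\ge3}x_k^{q_k-1}$, the socle of $B$ has the basis
\[
\sigma_1=x^{a-1}y^{b'-1}\zeta,\qquad\sigma_2=x^{a'-1}y^{b-1}\zeta .
\]
By \eqref{eq:parameters}, the monomials $w_1\sigma_1$ and $w_2\sigma_2$ have the same degree
\[
s=a+b+b'+q_3+\cdots+q_c-c .
\]
Let $F_0\colon R\to K$ take the value $1$ on these two monomials and $0$ on all others, and set $A=R/\Ann(F_0)$.

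The only minimal generators of $J$ that divide $w_1\sigma_1$ are $u_2$ and $w_1$, and none of $u_2^2,u_2w_1,w_1^2$ divides it. The only one that divides $w_2\sigma_2$ is $w_2$, and $w_2^2$ does not. Comparing exponents of $x$ and $x_3$ also gives $F_0(w_1\sigma_2)=F_0(w_2\sigma_1)=0$. Thus
\begin{equation}\label{eq:F0}
F_0(J^2)=0,\qquad F_0(w_i\sigma_j)=\delta_{ij}.
\end{equation}
The first identity shows that $\theta_0(f)=F_0(f\cdot-)$ defines a map $\theta_0\colon J\to B^\vee(-s)$. The second shows that its image separates the socle of $B$, so $\theta_0$ is surjective. Consequently $\Ann(F_0)\subseteq J$, and there is an exact sequence
\begin{equation}\label{eq:A}
0\to B^\vee(-s)\to A\to B\to0 .
\end{equation}

\begin{lemma}\label{lem:A}
We have $P_A(t)=(1+5t+5t^2+t^3)(1+t)^{c-3}$.
\end{lemma}

\begin{proof}
Put $X=x^{a-a'}$, $Y=y^{b'}$, $Z=x_3^{q_3}$, $U=x^{2a'-a}$ and $V=y^{b-b'}$. The alternating matrix
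\[
\begin{pmatrix}
0&0&X^2&XY+Z&V\\
0&0&XY-Z&Y^2&0\\
-X^2&Z-XY&0&0&0\\
-XY-Z&-Y^2&0&0&U\\
-V&0&0&-U&0
\end{pmatrix}
\]
is homogeneous and has entries in $\fm$. Up to sign, its submaximal Pfaffians are
\[
x^{a'}y^{b'}-x^{2a'-a}x_3^{q_3},\quad x^a,\quad y^{b+b'},\quad x^{a-a'}y^b-y^{b-b'}x_3^{q_3},\quad x_3^{2q_3}.
\]
They generate an ideal of height three in $K[x,y,x_3]$. By \cite[Theorem 2.1]{BE}, its quotient is Gorenstein with Betti sequence $(1,5,5,1)$. The last shift is half the sum of the five degrees, namely $a+b+b'+q_3$. Adjoining $x_4^{q_4},\ldots,x_c^{q_c}$ gives an ideal $I\subset R$ such that $R/I$ is AG of socle degree $s$ and has the stated Betti numbers.

Each listed generator of $I$ lies in $\Ann(F_0)$: the monomials divide neither $w_1\sigma_1$ nor $w_2\sigma_2$, and the two terms of each binomial contract $F_0$ to the same functional. A surjection between AG algebras of the same socle degree is an isomorphism, so $I=\Ann(F_0)$.
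\end{proof}

\subsection{Gorenstein algebras}
Define $\kappa\in\ZZ^c$ by
\[
\sum_{i=1}^c\kappa_it^{i-1}=(1+4t+t^2)(1+t)^{c-3}-2-2t^{c-1}.
\]
This vector is symmetric, $\kappa_1=\kappa_c=-1$, and $\kappa_i\le2^c$ for all $i$. If $c=2p+1$, its middle entry $2\binom{2p-2}{p}+4\binom{2p-2}{p-1}$ is even.

We now insert an arbitrary symmetric module in the middle of \eqref{eq:A}, with $u_1$ and $u_2$ taking the place of two of its generators.

\begin{theorem}\label{thm:glue}
Let $M$ be a symmetric module with $r_1(M)\ge2$. There is a symmetric module $M'$ with
\[
\br(M')=\br(M)+\kappa
\]
which has a quotient $R/J$ with $J\subseteq\fm^2$.
\end{theorem}

\begin{proof}
Let $m_1,\ldots,m_g$ be minimal homogeneous generators of $M$, and let $s_M$ be the degree of its form. The integers
\[
\delta=\deg m_2-\deg m_1,\qquad\eta=s_M+c-2\deg m_1
\]
do not change when $M$ is shifted. For $n\gg0$ we use the notation of \S\ref{s:example} with
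\begin{gather*}
a=2cn,\qquad a'=(2c-1)n+\delta,\qquad b=3n+\delta+\eta,\qquad b'=n,\\
q_3=2n-\delta,\qquad q_4=\cdots=q_c=2n .
\end{gather*}
These numbers satisfy \eqref{eq:parameters}, and $s+c=2a+\eta$. Shift $M$ so that $\deg m_1=a=\deg u_1$. Then $\deg m_2=\deg u_2$, and $M$ is symmetric of degree $s$. It lives in degrees $2cn+O(1)$, and is annihilated by a power of $\fm$ independent of $n$.

\smallskip
\emph{Step 1: the construction.}
The syzygies of $J$ are generated by the relations between pairs of its monomial generators. In these relations, the nonzero coefficients of $u_1$ and $u_2$ have degree at least $n+O(1)$, so they annihilate $M$. Hence there is a homomorphism $\pi\colon J\to M$ that sends $u_1,u_2$ to $m_1,m_2$ and the other minimal generators to $0$.

Define a functional $F_1\colon R\to K$ by
\[
F_1(u_iu_jv)=\langle vm_i,m_j\rangle
\]
for $1\le i\le j\le2$ and monomials $v$ of degree $s-\deg(u_iu_j)=O(1)$, and let $F_1$ vanish on all other monomials. The exponents of $y$ in $u_1^2v$, $u_1u_2v$ and $u_2^2v$ are $O(1)$, $n+O(1)$ and $2n+O(1)$ respectively, so $F_1$ is well defined. The exponents of $x_3,\ldots,x_c$ in these monomials are $O(1)$. In particular, none of them is divisible by $w_1$ or by any $x_k^{q_k}$. The functional $F=F_0+F_1$ satisfies
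\begin{equation}\label{eq:F}
F(ff')=\langle\pi f,\pi f'\rangle\qquad\text{for }f,f'\in J .
\end{equation}
Indeed, it suffices to consider monomials, and $F_0(ff')=0$ by \eqref{eq:F0}. If $f$ or $f'$ is divisible by $w_1$ or by some $x_k^{q_k}$, both sides vanish. Otherwise each is a multiple of $u_1$ or $u_2$, and \eqref{eq:F} is the definition of $F_1$.

Let $\tilde m_3,\ldots,\tilde m_g$ be free generators with $\deg\tilde m_k=\deg m_k$, and put
\[
G=R\oplus\bigoplus_{k\ge3}R\tilde m_k,\qquad L=J\oplus\bigoplus_{k\ge3}R\tilde m_k .
\]
Extend $\pi$ to a surjection $\pi\colon L\to M$ by $\tilde m_k\mapsto m_k$, and let $L'$ be its kernel. For $k\ge3$, extend $f\mapsto\langle\pi f,m_k\rangle$ from $J$ to a functional $F_k$ on $R$ that is supported in degree $s-\deg m_k$. Define a symmetric bilinear form on $G$ by
\[
(f,f')=F(ff'),\qquad(f,h\tilde m_k)=F_k(fh),\qquad(h\tilde m_k,h'\tilde m_l)=\langle hm_k,h'm_l\rangle
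\]
for $f,f',h,h'\in R$. It has degree $s$, and multiplication by any element of $R$ is self-adjoint. By \eqref{eq:F}, its restriction to $L$ is the pullback of the form on $M$. Let $G^\perp$ be its radical. The module
\[
M'=G/G^\perp
\]
has finite length and is symmetric of degree $s$.

\smallskip
\emph{Step 2: a filtration of $M'$.}
We have $G/L=B$ and $(L',L)=0$. So the form induces a map $\theta\colon L'\to B^\vee(-s)$, whose kernel is $L'\cap G^\perp$. The elements $w_1,w_2$ lie in $L'$. Since $x_3^{q_3-1}$ divides $\sigma_j$, we have $F(w_i\sigma_j)=F_0(w_i\sigma_j)=\delta_{ij}$. Hence $\theta$ is surjective.

An element of $G^\perp$ is orthogonal to $L'$, so by this surjectivity it lies in $L$. It is also orthogonal to $L$, so it lies in $L'$, because the form on $M$ is non-degenerate. Thus $G^\perp=\ker\theta$, and the chain
\begin{equation}\label{eq:filtration}
0\subset L'/G^\perp\subset L/G^\perp\subset M'
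\end{equation}
has successive quotients $B^\vee(-s)$, $M$ and $B$. In particular, $B$ is a quotient of $M'$.

Let $l$ and $h$ be the lowest and highest degrees of $M$, and let $W=[l,h+c]$. This interval contains all degrees in which $C(M)$ is nonzero. As $l+h=s$, it is stable under $j\mapsto s+c-j$. We compute the Betti numbers of $M'$ inside and outside $W$ separately. For a module $H$, write $P^W_H(t)=\sum_i\sum_{j\in W}\beta_{i,j}(H)t^i$.

\smallskip
\emph{Step 3: degrees in $W$.}
The minimal resolution of $B$ is the tensor product of the Hilbert--Burch resolution of $R/(u_1,u_2,w_1)$ and the Koszul complex on $x_3^{q_3},\ldots,x_c^{q_c}$. Up to $O(1)$, the shifts of the first factor are
\[
0;\qquad 2cn,\ 2cn,\ 3n;\qquad(2c+1)n,\ (2c+2)n,
\]
and those of the second are $0,2n,\ldots,(2c-4)n$. So the only basis elements of degree $2cn+O(1)$ are the two that correspond to $u_1$ and $u_2$. Their degrees lie in $W$. Together with \eqref{eq:dual}, this gives
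\[
P^W_B=2t,\qquad P^W_{B^\vee(-s)}=2t^{c-1}.
\]
It follows from \eqref{eq:A} that
\begin{equation}\label{eq:AW}
P^W_A=2t+2t^{c-1}.
\end{equation}

Consider the exact sequence $0\to M\to G/L'\to B\to0$. Its first connecting map sends the classes of $u_1,u_2$ to those of $m_1,m_2$. Hence $P^W_{G/L'}=P_M-2$. Next, the exact sequence $0\to B^\vee(-s)\to M'\to G/L'\to0$ shows that $P^W_{M'}$ and $P^W_{G/L'}$ have the same coefficient of $t^i$ for $i\le c-2$. The remaining two coefficients are determined by the symmetry \eqref{eq:sym} of $M$ and $M'$, since $c\geq3$. We obtain
\begin{equation}\label{eq:MW}
P^W_{M'}=P_M-2-2t^c .
\end{equation}

\smallskip
\emph{Step 4: degrees outside $W$.}
Fix $j\notin W$. We claim that $\beta_{i,j}(M')=\beta_{i,j}(A)$ for all $i$. Since $C(M)_j=0$, we have $C(L)_j=C(L')_j$, and \eqref{eq:filtration} yields an exact sequence of complexes
\[
0\to C(B^\vee(-s))_j\to C(M')_j\to C(B)_j\to0 .
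\]
By \eqref{eq:A} there is a similar sequence with $A$ in place of $M'$. It suffices to show that the two have the same connecting maps.

The algebra $B$ is $\ZZ^c$-graded. Take a nonzero class in $\Tor_i(B)_j$ of multidegree $\gamma$, and represent it by an element $\xi\in C_i(R)$ of that multidegree. Then $\partial\xi\in C_{i-1}(J)$, and the two connecting maps send our class to the classes of $\theta(\partial\xi)$ and $\theta_0(\partial\xi)$. The difference of these cycles is obtained by contracting $F_1$ with the coefficients of $\partial\xi$. Give $B^\vee$ its natural $\ZZ^c$-grading. Then the difference is a sum of multihomogeneous cycles in $C_{i-1}(B^\vee)$ of multidegrees $\gamma-\mu$, where $\mu$ runs through exponent vectors of monomials on which $F_1$ is nonzero.

Suppose that one of these cycles is not a boundary. By \eqref{eq:dual}, $\gamma'=\one-\gamma+\mu$ is then a multidegree of $\Tor_{c+1-i}(B)$. The resolution in Step 3 shows that the third coordinates of $\gamma$ and $\gamma'$ lie in $\{0,q_3\}$. But the third coordinate of $\gamma+\gamma'=\one+\mu$ is positive and is $O(1)$, which is impossible for $n\gg0$. So the difference is a boundary, and the claim follows.

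\smallskip
Combining Step 4 with \eqref{eq:AW} and \eqref{eq:MW}, we find
\[
P_{M'}=P_M+P_A-2(1+t)(1+t^{c-1}).
\]
By Lemma \ref{lem:A}, this says that $\br(M')=\br(M)+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(b)}]
The conditions are necessary by \eqref{eq:sym} and Lemma \ref{lem:parity}. Conversely, let $\br$ satisfy them. If $c$ and $r_{(c+1)/2}$ are both odd, then $c\equiv1\pmod4$ and $\chr K\ne2$; in this case let $\Theta$ be the module of Lemma \ref{lem:odd}. Otherwise let $\Theta=0$. Set
\[
g=2N_0+r_1(\Theta),\qquad\bv=\br-(g-1)\kappa-\br(\Theta).
\]
The vector $\bv$ is symmetric, and its middle entry is even if $c$ is odd. Its first and last entries equal $2N_0$. Its other entries are at least $2N_0$ by the choice of $N$, because $g\le2N_0+c$, $\kappa_i\le2^c$ and $r_i(\Theta)\le\dim_KC(\Theta)\le2c\cdot2^c$.

Let $\bv'$ have entries $\lfloor v_i/2\rfloor$ for $i\le(c+1)/2$ and $\lceil v_i/2\rceil$ for the remaining $i$. Then $\bv$ is the sum of $\bv'$ and its reverse. By Theorem \ref{thm:modules} there is a module $M$ with $\br(M)=\bv'$. The module
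\[
M\oplus M^\vee(-1)\oplus\Theta
\]
is symmetric of degree $1$. It has $g\ge2$ minimal generators, and its rank vector is $\br-(g-1)\kappa$. Apply Theorem \ref{thm:glue} to it $g-1$ times; each application lowers the number of generators by one. The result is a cyclic symmetric module with rank vector $\br$, and it has a quotient $R/J$ with $J\subseteq\fm^2$. It is therefore an AG algebra $R/I$ with $I\subseteq\fm^2$.
\end{proof}

\subsection{Consequences}

\begin{example}
Let $c=5$, $m>N$ and $n\ge m+N-1$. If $\chr K\ne2$, there is a graded AG algebra with Betti sequence
\[
(1,m,n,n,m,1).
\]
If $\chr K=2$, there is one if and only if $n-m$ is odd. Indeed, the corresponding rank vector is $(1,m-1,n-m+1,m-1,1)$.
\end{example}

\begin{corollary}\label{cor:gor}
Let $c\ge5$ and $k=\lfloor(c-3)/2\rfloor$.
\begin{enumerate}[\rm(a)]
\item For each $1\le i\le k$, there are graded AG algebras of codimension $c$ which all have the same $\beta_1,\ldots,\beta_i$ and have arbitrarily large $\beta_{i+1}$.
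\item For any integers $\delta_2,\ldots,\delta_k$, there is a graded AG algebra of codimension $c$ with $\beta_{i+1}-\beta_i=\delta_i$ for $2\le i\le k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (G1) leaves the ranks $r_2,\ldots,r_{k+2}$ free. For (a), give all interior ranks other than $r_{i+2}=r_{c-1-i}$ a fixed even value at least $N$, and let $r_{i+2}$ run through large even numbers. For (b), note that $\beta_{i+1}-\beta_i=r_{i+2}-r_i$. Choose a symmetric vector with these differences. Then add a constant to all its interior entries, so that they are at least $N$ and (G2) holds.
\end{proof}

Berkesch, Erman, Kummini and Sam observe that for $2\le i\le c-2$ there is no linear lower bound for $\beta_i$ in terms of $\beta_0$ and $\beta_c$. They ask whether there is a nonlinear one \cite[\S3]{BEKS}. Any such bound has to be a bounded function.

\begin{corollary}\label{cor:BEKS}
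Let $c\geq4$. For all positive integers $b_0$ and $b_c$ there is a module $M$ of finite length with $\beta_0(M)=b_0$, $\beta_c(M)=b_c$, and $\beta_i(M)=2N$ for $2\le i\le c-2$.
\end{corollary}

\begin{proof}
The integer $N$ is even, so Theorem \ref{thm:main} applies to $(b_0,N,\ldots,N,b_c)$.
\end{proof}

\begin{remark}
Let $S$ be a Noetherian local ring containing $K$, and map $x_1,\ldots,x_c$ to a regular sequence in its maximal ideal. Then $\Tor_i^R(K,S)=0$ for $i>0$, and by induction on length the same holds for every module $M$ in place of $K$. So the minimal resolution of $M$ stays exact and minimal over $S$. Every Betti sequence constructed above thus also occurs for a perfect $S$-module of grade $c$, and for a perfect ideal of $S$ when $r_1=1$.
\end{remark}

\end{document}
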